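\documentclass[leqno, 11pt]{amsart}

\usepackage[top=40mm, bottom=40mm, left=35mm, right=35mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, mathrsfs, mathtools, dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}

\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fix}{\operatorname{fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{standingassumption}[theorem]{Standing Assumption}
\numberwithin{equation}{section}

\subjclass[2020]{47D03, 47B65, 47A35, 46B42}
\keywords{positive operator; semigroup representation; uniform mean ergodicity; quasi-compactness; domination}

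\begin{document}

\title[The Niiro--Sawashima theorem for representations]{An elementary proof of the Niiro--Sawashima theorem for semigroup representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glück, Hermle and Kreidler proved that the following are equivalent for a bounded positive representation of a commutative semigroup on a Banach lattice: (a) quasi-compactness; (b) uniform mean ergodicity with finite-dimensional fixed space; (c) the constant character is a Riesz point.

We give a short proof of this theorem. The main implication, from (b) to (a), is obtained by a direct estimate that needs no spectral theory, no ultrapowers and no semigroup compactifications.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Quasi-compactness of positive operators and semigroups}

If the Cesàro means of a positive operator on a Banach lattice converge in norm to a finite-rank projection, then the operator is quasi-compact. Lin \cite{Lin78} deduced this from the theorem of Niiro and Sawashima \cite{NS66} on the peripheral spectrum, in the form due to Lotz and Schaefer \cite{LS68}.

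Glück, Hermle and Kreidler \cite[Theorem~3.19]{GHK24} extended the result to bounded positive representations of arbitrary commutative semigroups. Their proof has three main parts:
\begin{enumerate}[(i)]
\item Gelfand theory and a structure theorem for totally uniformly mean ergodic representations reduce quasi-compactness to a statement about Riesz points.
\item Riesz points are characterized by eigenspaces in ultrapowers, following Groh \cite{Gro83}.
\item The dimensions of these eigenspaces are bounded on the bidual by means of a minimal idempotent in a compact right topological semigroup, following Bihlmaier \cite{Bih23}.
\end{enumerate}

\subsection*{Contributions: A proof by domination}

We prove the same theorem (Theorem~\ref{thm:main}) without any of these steps. Two observations take their place.

The first is that commuting positive operators $T_1, \dots, T_d$ satisfy
\[
\e^{-d}\, T_1 \cdots T_d \le \Big(\frac{T_1 + \dots + T_d}{d}\Big)^d ,
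\]
as one sees by expanding the power. If the average is within $\varepsilon^2$ of the mean ergodic projection $P$, then the right-hand side is within $\varepsilon^{2d}$ of $P$.

The second is Proposition~\ref{prop:cover}: if a positive operator is dominated by an operator within $\delta^2$ of a fixed finite-rank operator, then its cube maps the unit ball into finitely many balls of radius $c\delta$. For $(T_1 \cdots T_d)^3$ this gives the radius $c(\e^3\varepsilon)^d$. For small $\varepsilon$ the radius is below $1$, whatever the value of $d$, and quasi-compactness follows.

Besides the basic calculus of Banach lattices, this argument uses Kakutani's representation of principal ideals and Auerbach's lemma. For the converse implication we also quote the uniform ergodic theorem of Yosida and Kakutani. No result of \cite{GHK24} is used. Section~\ref{sec:dom} contains the estimate for dominated operators, and Remark~\ref{rem:lit} discusses the earlier work on which its ideas draw. The theorem is proved in Section~\ref{sec:rep}.

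\begin{standingassumption}
The letter $S$ denotes a commutative semigroup, written additively, with neutral element $0$. It carries no topology and need not be cancellative.
\end{standingassumption}

\subsection*{Convention regarding the scalar field}

Scalars are real in Section~\ref{sec:dom} and complex in Section~\ref{sec:rep}.

\subsection*{Notation}

The closed unit ball of a Banach space $E$ is $B_E$, its dual is $E'$, and $\mathscr{L}(E)$ is the algebra of bounded operators on $E$. All balls are closed, and all limits and closures in $\mathscr{L}(E)$ refer to the operator norm. In a vector lattice, $[-u,u]$ is the set of all $x$ with $\modulus{x} \le u$.

\section{Operators with a majorant close to finite rank}\label{sec:dom}

\subsection{A covering estimate}

The following proposition is the core of the article. It is essential that its constant depends on $P$ only.

\begin{proposition}\label{prop:cover}
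Let $E$ be a real Banach lattice and let $P \in \mathscr{L}(E)$ have finite rank. There is a constant $c \ge 1$ with the following property. If $0 < \delta \le 1$ and $W, A \in \mathscr{L}(E)$ satisfy
\[
0 \le W \le A \qquad \text{and} \qquad \norm{A - P} \le \delta^2,
\]
then $W^3 B_E$ is covered by finitely many balls of radius $c\delta$.
\end{proposition}

For $0 < u \in E$, Kakutani's theorem \cite[Section~II.7]{Sch74} says that the ideal $E_u \coloneqq \bigcup_{k \ge 1} k[-u,u]$ is lattice isomorphic to a space $\mathrm{C}(\Omega)$, with $\Omega$ compact and with $u$ corresponding to the constant function $1$. We use the isomorphism to multiply elements of $E_u$. Then $[-u,u]$ is closed under products, and
\begin{equation}\label{eq:square}
\modulus{f} \le \delta u + \delta^{-1} f^2 \qquad \text{for all } f \in E_u \text{ and } \delta > 0.
\end{equation}
For $u = 0$ these statements are trivial.

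\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Write $Px = \sum_k \langle \varphi_k, x \rangle v_k$ as a finite sum, scaled so that $\varphi \coloneqq \sum_k \modulus{\varphi_k} \in E'$ has norm at most $1$. Put
\[
u \coloneqq \sum_k \modulus{v_k}, \qquad \kappa \coloneqq 1 + \norm{u}, \qquad c \coloneqq 10\kappa^3.
\]
Then $\modulus{Px} \le \langle \varphi, \modulus{x} \rangle u$. Hence $\norm{W} \le \norm{A} \le \kappa$ and, with $R \coloneqq A - P$,
\begin{equation}\label{eq:dom}
\modulus{Wx} \le A\modulus{x} \le \langle \varphi, \modulus{x} \rangle u + \big\lvert R\modulus{x} \big\rvert \qquad \text{for all } x \in E.
\end{equation}
If the assertion failed, $W^3B_E$ would contain an infinite sequence whose terms have mutual distances greater than $c\delta$. So let $(x_i)$ be any sequence in $B_E$. We find $i \ne j$ with $\norm{W^3(x_i - x_j)} \le c\delta$, using one factor $W$ in each of three steps.

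\emph{Step 1: Truncation.}
Let $y_i \coloneqq (Wx_i \wedge u) \vee (-u) \in [-u,u]$ and $r_i \coloneqq Wx_i - y_i$. Since $\modulus{r_i} = (\modulus{Wx_i} - u)^+$, inequality~\eqref{eq:dom} gives $\norm{r_i} \le \delta^2$.

\emph{Step 2: Almost orthogonality.}
Fix an integer $N \ge \delta^{-2}$. We choose $z_1, \dots, z_N \in [-u,u]$, each of the form $\frac12(y_i - y_j)$ with $i \ne j$, such that
\[
\norm{P(z_m z_n)} \le \delta^2 \qquad \text{whenever } m \ne n.
\]
This can be done recursively. Given $z_1, \dots, z_{n-1}$, the tuples $\big(P(z_m y_i)\big)_{m<n}$ form a bounded sequence, indexed by $i$, in a finite-dimensional space. So two of them differ by at most $\delta^2$ in every entry, and their indices define $z_n$.

For signs $a_1, \dots, a_N \in \{-1,1\}$ and $f \coloneqq \frac1N \sum_n a_n z_n$, inequality~\eqref{eq:square} yields
\[
Wf \le A\modulus{f} \le \delta Au + \frac{1}{\delta N^2} \sum_{m,n=1}^N \modulus{A(z_m z_n)} \eqqcolon h.
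\]
As $h$ does not depend on the signs, taking the supremum over them gives
\[
\frac1N \sum_{n=1}^N \modulus{Wz_n} \le h.
\]
The vectors $Au$ and $A(z_n^2)$ have norm at most $\kappa^2$. For $m \ne n$ we have $\norm{A(z_m z_n)} \le \delta^2 + \delta^2\norm{u} = \kappa\delta^2$. Therefore
\[
\langle \varphi, h \rangle \le \norm{h} \le \kappa^2\delta + \frac{\kappa^2}{\delta N} + \kappa\delta \le 3\kappa^2\delta,
\]
and so one of the vectors $z_n$, say $z = \frac12(y_i - y_j)$, satisfies $\langle \varphi, \modulus{Wz} \rangle \le 3\kappa^2\delta$.

\emph{Step 3: Return to the norm.}
Applied to $x = Wz$, inequality~\eqref{eq:dom} shows that $\norm{W^2 z} \le 3\kappa^3\delta + \kappa^2\delta^2 \le 4\kappa^3\delta$. Thus
\[
\norm{W^3(x_i - x_j)} = \norm{2W^2 z + W^2(r_i - r_j)} \le 8\kappa^3\delta + 2\kappa^2\delta^2 \le c\delta. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:lit}
The proposition has several predecessors.
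\begin{enumerate}[(i)]
\item Aliprantis and Burkinshaw \cite{AB80}, building on Dodds and Fremlin \cite{DF79}, showed that $W^3$ is compact if $0 \le W \le A$ and $A$ is compact. Proposition~\ref{prop:cover} is a quantitative relative of their theorem. The division of the work among three factors comes from that theory.

\item Measures of non-compactness of dominated operators were studied by de~Pagter and Schep \cite{dPS88} and by Troitsky \cite{Tro04}. For the inheritance of Riesz points and of quasi-compactness under domination, see Caselles \cite{Cas87}, Martínez \cite{Mar93}, and Räbiger and Wolff \cite{RW97}. Villemonais \cite[Theorem~1]{Vil25} treats majorants that are the sum of a positive compact operator and a positive remainder. Our remainder $A - P$ need not be positive, and only its operator norm is controlled.

\item Step~2 is a second moment argument in the manner of van der Corput's inequality. The idea of testing a positive operator on products of almost orthogonal vectors is known from spectral graph theory. It is related to the local-to-global lemma of Barak, Raghavendra and Steurer \cite[Lemma~6.1]{BRS11}. Estimates for non-negative matrices and their signings, with a similar passage from $\delta^2$ to $\delta$, are given in \cite[Section~4]{BHSV25} and \cite[Section~4]{AHRS25}.
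\end{enumerate}
\end{remark}

\subsection{From coverings to finite-rank approximations}

The next lemma is a well-known case of the formula for the essential spectral radius in terms of measures of non-compactness \cite{Nus70, LS71}. A direct proof needs only Auerbach's lemma, by which every $k$-dimensional subspace of a Banach space is the range of a projection of norm at most $k$; see \cite[Proposition~1.c.3]{LT77}.

\begin{lemma}\label{lem:approx}
Let $E$ be a real Banach space and $V \in \mathscr{L}(E)$. If $VB_E$ is covered by finitely many balls of radius $\theta < 1$, then there are finite-rank operators $K_n$ with $\norm{V^n - K_n} \to 0$.
\end{lemma}

\begin{proof}
Let $G$ be the span of the centres and $m \coloneqq \dim G$. Induction on $n$ gives $V^n B_E \subseteq G_n + \theta^n B_E$, where $G_n \coloneqq G + VG + \dots + V^{n-1}G$. Choose a projection $Q_n$ onto $G_n$ with $\norm{Q_n} \le nm$. Then $\norm{V^n - Q_n V^n} \le (1 + nm)\theta^n \to 0$.
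\end{proof}

\section{Quasi-compactness of positive representations}\label{sec:rep}

\subsection{Ergodic and spectral notions}

A \emph{representation} of $S$ on a Banach space $E$ is a map $T \colon S \to \mathscr{L}(E)$ with $T_0 = \Id$ and $T_{s+t} = T_s T_t$. It is \emph{bounded} if $\sup_s \norm{T_s} < \infty$. If $E$ is a Banach lattice and every $T_s$ is positive, it is called \emph{positive}. We write $\fix(T)$ for the space of common fixed vectors and $\mathscr{C}$ for the closed convex hull of $T(S)$. The set $\mathscr{C}$ is a commutative semigroup whose elements act as the identity on $\fix(T)$.

The following notions are those of \cite[Definitions~2.5, 2.17, 3.1 and~3.11]{GHK24}. Where that article offers several equivalent defining conditions, we state one of them.

\begin{definition}
Let $T$ be a bounded representation of $S$ on a Banach space $E$.
\begin{enumerate}[(i)]
\item $T$ is \emph{quasi-compact} if $\norm{T_s - K} < 1$ for some $s \in S$ and some compact operator $K$.

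\item $T$ is \emph{uniformly mean ergodic} if $\mathscr{C}$ has a \emph{zero element}, that is, an element $P$ with $CP = PC = P$ for all $C \in \mathscr{C}$.

\item The constant character $\mathds{1}_S$ lies in the \emph{unitary spectrum} of $T$ if
\[
\Big\lvert \sum_{k=1}^n \beta_k \Big\rvert \le \Big\lVert \sum_{k=1}^n \beta_k T_{s_k} \Big\rVert
\]
for all $n \ge 1$, $\beta_1, \dots, \beta_n \in \C$ and $s_1, \dots, s_n \in S$.

\item $\mathds{1}_S$ is a \emph{Riesz point} of $T$ if $\dim \fix(T) < \infty$ and there is a bounded projection $P$ onto $\fix(T)$ that commutes with all $T_s$ and for which $\mathds{1}_S$ does not lie in the unitary spectrum of $T|_{\ker P}$.
\end{enumerate}
\end{definition}

We recall two standard facts, cf.\ \cite[Chapter~2]{Kre85}.

\begin{lemma}\label{lem:erg}
Let $T$ be a bounded representation of $S$ on a Banach space.
\begin{enumerate}[\upshape(i)]
\item An operator $P \in \mathscr{C}$ is a zero element if and only if $T_s P = P$ for all $s \in S$. In this case $P$ is a projection onto $\fix(T)$.
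\item There is a net $(C_\alpha)$ in $\mathscr{C}$ with $(\Id - T_s)C_\alpha \to 0$ for each $s \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The identities $T_s P = P$ pass to convex combinations and limits, and $\mathscr{C}$ is commutative. They also say that $P$ maps into $\fix(T)$, where it acts as the identity.

(ii): For finite $F \subseteq S$ and $n \ge 1$ put $C_{F,n} \coloneqq \prod_{s \in F} \big( \frac1n \sum_{k=0}^{n-1} T_s^k \big)$. For $s \in F$, telescoping gives $\norm{(\Id - T_s)C_{F,n}} \le \frac2n \sup_t \norm{T_t}$. So the pairs $(F,n)$, with the product order, index a net as required.
\end{proof}

\subsection{The theorem of Glück, Hermle and Kreidler}

\begin{theorem}\label{thm:main}
Let $T$ be a bounded positive representation of $S$ on a complex Banach lattice $E$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $T$ is quasi-compact.
\item $T$ is uniformly mean ergodic and $\dim \fix(T) < \infty$.
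\item $\mathds{1}_S$ is a Riesz point of $T$.
\end{enumerate}
\end{theorem}

Positivity matters only for (b)$\Rightarrow$(a). For (a)$\Rightarrow$(b) we use the theorem of Yosida and Kakutani \cite{YK41}, see also \cite[Section~VIII.8]{DS58}: if $V$ is a power-bounded operator on a Banach space and $\norm{V - K} < 1$ for some compact $K$, then the Cesàro means of $V$ converge in norm to a finite-rank projection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b)$\Rightarrow$(a):
The zero element $P$ of $\mathscr{C}$ has finite rank. All operators in $\mathscr{C}$ are positive, so we may restrict them to the real part $E_{\mathbb{R}}$ of $E$. Let $c \ge 1$ be the constant of Proposition~\ref{prop:cover} for $P$, and choose $\varepsilon > 0$ with $\theta \coloneqq c\,\e^3\varepsilon < 1$.

Convex combinations with rational weights are dense in $\mathscr{C}$. Hence there are $s_1, \dots, s_d \in S$, not necessarily distinct, such that
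\[
C \coloneqq \frac1d \sum_{k=1}^d T_{s_k} \qquad \text{satisfies} \qquad \norm{C - P} \le \varepsilon^2.
\]
Put $s \coloneqq s_1 + \dots + s_d$. The power $C^d$ is an average of $d^d$ positive products. By commutativity, the $d!$ products that use each index once are equal to $T_s$. Since $\e^d \ge d^d/d!$, it follows that
\[
0 \le \e^{-d}\, T_s \le C^d.
\]
Moreover, $CP = PC = P^2 = P$ gives $\norm{C^d - P} = \norm{(C - P)^d} \le \varepsilon^{2d}$.

We apply Proposition~\ref{prop:cover} with $W = \e^{-d}T_s$, $A = C^d$ and $\delta = \varepsilon^d$. It shows that $T_s^3 B_{E_{\mathbb{R}}}$ is covered by finitely many balls of radius $c(\e^3\varepsilon)^d \le \theta < 1$. By Lemma~\ref{lem:approx} there are $n \ge 1$ and a finite-rank operator $K$ on $E_{\mathbb{R}}$ with $\norm{T_{3ns} - K} < \frac12$. Complexification at most doubles the norm of an operator, so $T$ is quasi-compact.

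For the remaining implications, let $(C_\alpha)$ be the net from Lemma~\ref{lem:erg}(ii).

(a)$\Rightarrow$(b):
By the Yosida--Kakutani theorem, $\mathscr{C}$ contains a finite-rank projection $Q$. The operators $C_\alpha Q = Q C_\alpha Q$ form a bounded net in the finite-dimensional space $Q\mathscr{L}(E)Q$, so they have a cluster point $P \in \mathscr{C}$ of finite rank. It satisfies $T_s P = P$ for all $s$, and Lemma~\ref{lem:erg}(i) gives~(b).

(b)$\Rightarrow$(c):
The zero element $P$ is a projection onto $\fix(T)$ that commutes with all $T_s$. As $P \in \mathscr{C}$ vanishes on $\ker P$, some convex combination of the $T_s$ has norm less than $1$ on $\ker P$. So $\mathds{1}_S$ is not in the unitary spectrum of $T|_{\ker P}$.

(c)$\Rightarrow$(b):
Let $P$ be the projection from the definition of a Riesz point. After rescaling the coefficients, we find an operator $D = \sum_k \beta_k T_{s_k}$ with $\sum_k \beta_k = 1$ and $\norm{D|_{\ker P}} < 1$. Then $\Id - D$ is invertible on $\ker P$, and
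\[
(\Id - D)C_\alpha = \sum_k \beta_k (\Id - T_{s_k})C_\alpha \to 0.
\]
Hence $C_\alpha \to 0$ in norm on $\ker P$, while $C_\alpha$ is the identity on $\fix(T)$. Thus $C_\alpha \to P$, so $P \in \mathscr{C}$, and $P$ is a zero element by Lemma~\ref{lem:erg}(i).
\end{proof}

\begin{remark}
The proof of (b)$\Rightarrow$(a) does not use that $T$ is bounded. It applies to every positive representation for which $\mathscr{C}$ has a zero element of finite rank. For $S = \N$ it therefore also gives Lin's theorem, as stated at the beginning of the introduction, without an appeal to \cite{NS66} or \cite{LS68}.
\end{remark}

\end{document}
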